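\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iN}{\mathcal{N}}
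\newcommand{\iS}{\mathcal{S}}
\newcommand{\iU}{\mathcal{U}}
\newcommand{\Nh}{\mathcal{N}^h_X}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\su}{\subset}
\newcommand{\rel}{\sqsubseteq}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Clop}{Clop}

\numberwithin{equation}{section}

\begin{document}

\title{The Cicho\'n Diagram with Hausdorff measures is complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. Bartoszy\'nski, H. Judah and S. Shelah proved that the Cicho\'n Diagram is
complete: each of the 23 admissible ways of assigning $\omega_1$ and $\omega_2$
to its entries is consistent. D. H. Fremlin inserted into the diagram the
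covering number and the uniformity of the nullsets of a Hausdorff measure.
Results of Shelah--Stepr\=ans and Elekes--Stepr\=ans show that each of the four
new inequalities can be strict.

We prove that the extended diagram is complete as well: all of its 42
admissible assignments are consistent. Hence every inequality between minima
and maxima of these twelve cardinals that is provable in $ZFC$ follows from the
known ones. The result holds for every non-$\sigma$-finite Hausdorff measure on
$\mathbb{R}^n$, with an arbitrary gauge function, and for the $r$-dimensional
Hausdorff measure on every compact metric space of dimension greater than $r$.

The main new tools are a norm and a preservation property based on the
correlation inequality of Harris. They also yield a short proof of the theorem
of Shelah and Stepr\=ans.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{gauge} we mean a non-decreasing function
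$h\colon[0,\infty)\to[0,\infty)$ with $h(t)>0$ for $t>0$ and
$\lim_{t\to0+}h(t)=0$.

\begin{definition}
Let $X$ be a metric space and $h$ a gauge. The \emph{Hausdorff measure} of
$A\su X$ is
\[
\iH^h(A)=\lim_{\delta\to0+}\inf\Big\{\sum_{m\in\om}h(\diam A_m):
A\su\bigcup_{m\in\om}A_m,\ \forall m\ \diam A_m\le\delta\Big\}.
\]
Let $\Nh=\{A\su X:\iH^h(A)=0\}$. If $X=\RR^n$ and $h(t)=t^r$ with $0<r<n$, we
write $\iN^r_n$ for this $\sigma$-ideal.
\end{definition}

We denote the Lebesgue null ideal by $\iN$ and the meagre ideal by $\iM$. Our
general references are \cite{Mt} for Hausdorff measures and \cite{BJ} for
cardinal invariants and forcing. We consider the following class of measures.

\begin{definition}
The pair $(X,h)$ is \emph{ample} if $X$ is $\sigma$-compact and carries a Borel
probability measure $\mu$ such that
\[
\lim_{t\to0+}\ \sup_{x\in X}\frac{\mu(B(x,2t))}{h(t)}=0,
\]
where $B(x,2t)$ is the closed ball.
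\end{definition}

\begin{remark}
If $\iH^h$ is not $\sigma$-finite on $\RR^n$, then $h(t)/t^n\to\infty$ as
$t\to0+$, so Lebesgue measure on the unit cube shows that $(\RR^n,h)$ is ample.
If $X$ is compact and $0<r<\dim_HX$, then $(X,t^r)$ is ample by Frostman's Lemma
for compact metric spaces \cite[Chapter 8]{Mt}.
\end{remark}

Fremlin \cite[534B]{Fr} proved that $\add(\iN^r_n)=\add(\iN)$ and
$\cof(\iN^r_n)=\cof(\iN)$, and that the other two invariants of $\iN^r_n$ are
located as shown below, an arrow meaning $\le$. The same arrows are valid for
all ample pairs, see Corollary \ref{c:arrows}.

\[
\begin{array}{ccccccccccc}
\cov(\iN)&\to&\cov(\Nh)&\to&\non(\iM)&\to&\cof(\iM)&&\longrightarrow&&\cof(\iN)\\
&&&&\uparrow&&\uparrow&&&&\\
\smash{\bigg\uparrow}&&&&\fb&\to&\fd&&&&\smash{\bigg\uparrow}\\
&&&&\uparrow&&\uparrow&&&&\\
\add(\iN)&&\longrightarrow&&\add(\iM)&\to&\cov(\iM)&\to&\non(\Nh)&\to&\non(\iN)
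\end{array}
\]

None of the four new arrows can be reversed. Shelah and Stepr\=ans \cite{SS}
obtained a model of $\non(\iN^r_n)<\non(\iN)$, and Goto \cite{G1} later showed
that the Mathias model is another one. Elekes and Stepr\=ans \cite{ES} answered
a question of Fremlin by a model of $\cov(\iN)<\cov(\iN^r_n)$, and treated the
other two arrows in two further models. They also asked whether the invariants
depend on $r$, and Goto \cite{G2} recently proved that they do not. For
specially constructed gauges many different values are possible; this was
deduced in \cite{G1} from the models of \cite{KM} and \cite{OK}.

Separating the arrows one at a time does not tell us whether the diagram lists
all the relations. For example, $\add(\iM)$ can be smaller than $\fb$ and it can
be smaller than $\cov(\iM)$, but not both at once, since
\begin{equation}\label{e:minmax}
\add(\iM)=\min\{\fb,\cov(\iM)\},\qquad \cof(\iM)=\max\{\fd,\non(\iM)\}.
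\end{equation}

\begin{definition}
An assignment of the values $\om_1$ and $\om_2$ to the twelve cardinals of the
diagram is \emph{admissible} if it respects the arrows and \eqref{e:minmax}.
\end{definition}

The ten classical cardinals have 23 admissible assignments. Completing the work
of many authors, Bartoszy\'nski, Judah and Shelah \cite{BJS} showed that all of
these are consistent, see also \cite[Sections 7.5 and 7.6]{BJ}. So the full form
of the problem of placing Hausdorff measures in the Cicho\'n Diagram is the
following.

\begin{question}\label{q:main}
Is every admissible assignment of the extended diagram consistent?
\end{question}

There are 42 admissible assignments, and in only ten of them are the two new
cardinals determined by their neighbours. There is also a reason to expect a
negative answer: if $\fb=\om_2$ and $\cov(\iN^h_\RR)=\om_2$ for \emph{all} ample
$(\RR,h)$, then $\cov(\iN)=\om_2$, see Proposition \ref{p:all}. Nevertheless, we
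answer the question affirmatively.

\begin{theorem}\label{t:main}
Assume $GCH$. Let an admissible assignment and countably many ample pairs be
given. Then there is a cardinal preserving forcing extension in which
$\fc=\om_2$ and, for each of the given pairs $(X,h)$, the twelve cardinals take
the assigned values.
\end{theorem}

In particular, this applies to all the ideals $\iN^r_n$ at once. In Corollary
\ref{c:lattice} we deduce a statement that does not mention the size of the
continuum: the arrows and \eqref{e:minmax} generate all provable inequalities
between minima and maxima of the twelve cardinals.

As in \cite{BJS}, we attach to each cardinal a forcing notion that increases
it, and mix these in a countable support iteration. The difficulty is that each
small cardinal needs a single iterable property shared by all the forcings in
use. Two cases call for a new idea. First, the ground model reals must keep
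positive Hausdorff measure when we add random reals and also make these ground
model reals Lebesgue null, possibly without adding unbounded reals. Second, no
random real may appear when we add dominating reals together with points
avoiding all old Hausdorff nullsets. We handle both by the inequality of Harris,
in Lemmas \ref{l:rho}, \ref{l:Qpres} and \ref{l:Hpres}.

The remaining ingredients are adaptations of known ones. Our tree forcings are
of the kind studied in \cite{RS}. The forcing $\TT$ is a version of
$\mathbf{PT}_{f,g}$ from \cite{BJS}, and $\PP$ is a version of the forcing in
\cite[Section 4]{ES}. The covering property used below is a form of
$(f,g)$-bounding, and similar ways of avoiding Cohen reals appear in \cite{BJS}
and \cite[Section 5.4]{RS}. The fact that the Laver property keeps the Hausdorff
measure of the old reals positive is from \cite{G1}.

\section{Translation to the Cantor space}

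Let $\la$ be the coin-tossing measure on $2^\om$. For $S\su\{0,1\}^L$ let $[S]$
be the set of $y\in2^\om$ with $y|L\in S$, and let $\Clop(L)$ be the finite
family of all such sets. As usual,
$\limsup_kU_k=\bigcap_n\bigcup_{k\ge n}U_k$.

\begin{definition}
Let $K,g\in\om^\om$. A sequence $(U_k)$ is \emph{$K$-small} if
$U_k\in\Clop(K_k)$ and $\la(U_k)\le2^{-k^2}$ for every $k$. A sequence of sets
$S_i\su\{0,1\}^{L_i}$ is \emph{$g$-thin} if there are integers $w_i\ge2^i$ with
$|S_i|\le w_i$ and $L_i\ge g(w_i)$ for every $i$.
\end{definition}

\begin{lemma}\label{l:transfer}
Let $(X,h)$ be ample.
\begin{enumerate}[(1)]
\item There are $K\in\om^\om$ and a continuous $\varphi\colon2^\om\to X$ such
that for every $A\in\Nh$ we have $\varphi^{-1}(A)\su\limsup_kU_k$ for some
$K$-small sequence $(U_k)$.
\item There are $g\in\om^\om$ and continuous maps $\psi_m\colon2^\om\to X$ whose
ranges cover $X$ such that $\bigcup_m\psi_m(\limsup_i[S_i])\in\Nh$ for every
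$g$-thin sequence $(S_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\mu$ lives on a compact set $Y$. Take a refining
sequence of finite Borel partitions of $Y$, starting with $\{Y\}$, such that the
cells of the $j$th one have diameter at most $2^{-j}$ for $j\ge1$. Consider a
random walk down the tree of cells of positive measure, in which the probability
of passing from a cell $P$ of level $j$ to its child $Q$ is a dyadic rational
not exceeding $(1+2^{-j})\mu(Q)/\mu(P)$. The walk can be generated by a point
$y\in2^\om$ so that its $j$th cell $P_j(y)$ depends on boundedly many digits of
$y$. Since $\prod_j(1+2^{-j})<5$, we have $\la\{y:P_j(y)=P\}\le5\mu(P)$. Let
$\varphi(y)$ be the point of $\bigcap_j\overline{P_j(y)}$.

Choose $t_k\searrow0$ such that $5\mu(B(x,2t))\le2^{-k^2}h(t)$ whenever
$x\in X$ and $0<t\le t_k$. For each $k$ pick $j\ge1$ with $2^{-j}\le t_{k+1}$,
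and $K_k$ such that $y|K_k$ determines $P_j(y)$. Suppose that
$t_{k+1}<t\le t_k$, $\diam A\le t$ and $x\in A$. Then $\varphi(y)\in A$ implies
$P_j(y)\su B(x,2t)$. Hence
\begin{equation}\label{e:local}
\la\big([\{y|K_k:\varphi(y)\in A\}]\big)\le2^{-k^2}h(t)
\quad\text{if }t_{k+1}<t\le t_k\text{ and }\diam A\le t.
\end{equation}
Now let $A\in\Nh$. There are sets $A_m$ and positive numbers $d_m\ge\diam A_m$
with $A\su\limsup_mA_m$ and $\sum_mh(d_m)\le1$. Note that $d_m\to0$. Let $U_k$
be the union of the sets $[\{y|K_k:\varphi(y)\in A_m\}]$ over those $m$ for
which $t_{k+1}<d_m\le t_k$. By \eqref{e:local} this sequence is as required.

(2) Write $X$ as a countable union of non-empty compact sets, and let $\psi_m$
map $2^\om$ continuously onto the $m$th one. Choose $g(w)$ so that
$h(\diam\psi_m(C))\le w^{-2}$ for every $m\le w$ and every cylinder $C$ of
length $g(w)$. For fixed $m$ and large $n$, the images of the cylinders making
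up $\bigcup_{i\ge n}[S_i]$ form a cover with $h$-sum at most
$\sum_{i\ge n}w_i^{-1}$, which tends to $0$.
\end{proof}

\begin{corollary}\label{c:arrows}
If $(X,h)$ is ample, then $\cov(\iN)\le\cov(\Nh)\le\non(\iM)$ and
$\cov(\iM)\le\non(\Nh)\le\non(\iN)$.
\end{corollary}

\begin{proof}
Preimages of members of $\Nh$ under $\varphi$ are $\la$-null, which gives the
two inequalities involving $\iN$. For $z\in\prod_i\{0,1\}^{g(2^i)+1}$ the set
$A_z=\bigcup_m\psi_m(\limsup_i[\{z(i)\}])$ is in $\Nh$, and $\{z:x\in A_z\}$ is
comeagre for every $x\in X$. This gives the other two.
\end{proof}

\begin{remark}\label{r:abs}
In a forcing extension we interpret $X$ as the union of the completions of its
compact pieces, and $h$, $\varphi$, $\psi_m$ by their codes. Lemma
\ref{l:transfer} remains true there with the same $K$ and $g$. Indeed, it is
enough to require \eqref{e:local} for finite subsets $A$ of the range of
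$\varphi$, which is a $\mathbf\Pi^1_1$ statement, and so is the property
defining $g$.

Moreover, $K$ and $g$ may be replaced by any functions that eventually dominate
them. So we can, and from now on do, fix a single $K$ and a single $g$ that work
for all the countably many pairs in Theorem \ref{t:main}.
\end{remark}

\section{The forcing notions}

We write $\BB$, $\CC$, $\LL$ and $\MM$ for random, Cohen, Laver and Miller
forcing. In this section we define four more forcings, $\HH$, $\TT$, $\PP$ and
$\QQ$. First we describe their common form.

Suppose that for every $i$ we are given a non-empty finite set $A_i$ and a
monotone \emph{norm} $\|\cdot\|$ from the non-empty subsets of $A_i$ to $\om$,
with $\|A_i\|\ge i$. An inequality $\|E\|\ge m$ always includes the assertion
that $E\ne\emptyset$. The norm is \emph{$\Gamma$-big} if whenever a non-empty
set $E$ is split into at most $\Gamma$ pieces, one of the pieces has norm at
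least $\|E\|-1$. All our norms will be $2$-big.

A \emph{tree} is a non-empty subset $p$ of $\bigcup_\ell\prod_{i<\ell}A_i$ that
is closed under initial segments and has no maximal element. We write $[p]$ for
its set of branches, $p_{[t]}$ for the set of its nodes comparable with $t$, and
$\|t\|_p=\|\{a:t^\frown a\in p\}\|$.

\begin{definition}
The forcing of \emph{lower type} consists of the trees $p$ for which
$\min\{\|t\|_p:t\in p,\ |t|=\ell\}\to\infty$ as $\ell\to\infty$. The forcing of
\emph{upper type} consists of the trees in which the norms are unbounded along
every branch. Both are ordered by inclusion.

We write $q\le_{\ell,m}p$ if $q\le p$, the two trees have the same nodes of
length $\ell$, and, in the lower type only, $\|t\|_q\ge m$ for all $t\in q$ with
$|t|\ge\ell$. For a dense open set $D$, let $D^*$ be the set of conditions $q$
for which there is an $\ell$ such that $q_{[t]}\in D$ for all $t\in q$ of length
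$\ell$.
\end{definition}

In both types, a subtree of a condition in which every norm has dropped by at
most $1$ is again a condition.

\begin{lemma}\label{l:dense}
Let $p$ be a condition, $m\in\om$, and let $D$ be dense open. Then for every
large enough $\ell$ there is $q\le_{\ell,m}p$ in $D^*$.
\end{lemma}

\begin{proof}
In the upper type, extend $p_{[t]}$ into $D$ for each $t\in p$ of length $\ell$
and take the union.

In the lower type, let $\ell$ be so large that all nodes of length at least
$\ell$ have norm at least $m+1$. Call such a node $s$ \emph{good} if there is
$q\le p_{[s]}$ in $D^*$ in which $s$ and all its extensions have norm at least
$m$. It suffices to show that all these nodes are good. If the good successors
of $s$ form a set of norm at least $m$, then $s$ is good. So, by $2$-bigness,
the bad successors of a bad node $s$ form a set of norm at least $\|s\|_p-1$.
Thus a bad node would give a condition all of whose long enough nodes are bad.
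Extend this condition into $D$. Every long enough node of the extension is good,
a contradiction.
\end{proof}

By a \emph{fusion} we mean a sequence $q_{j+1}\le_{\ell_j,j}q_j$ with
$\ell_0<\ell_1<\dots$. In the upper type we also require that every node of
$q_j$ of length $\ell_j$ has a proper initial segment of norm at least $j$. By
K\H onig's Lemma this holds as soon as $\ell_j$ is large enough. The
intersection $q$ of a fusion is clearly a condition. If $\fM$ is a countable
elementary submodel, and for every dense open $D\in\fM$ some $q_j$ belongs to
$\fM\cap D^*$, then $q$ is $\fM$-generic. Hence these forcings are proper.

Let $\dot z$ be a name for a sequence of elements of a countable ground model
set. We say that $p$ \emph{reads} $\dot z$ if for every $k$ there is an $\ell$
such that $p_{[t]}$ decides $\dot z(k)$ for all $t\in p$ of length $\ell$. Then
every $x\in[p]$ determines a value of $\dot z$, which depends continuously on
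$x$. By fusion, the conditions reading $\dot z$ form a dense open set $D$, and
clearly $D^*=D$. In particular, the forcings are $\om^\om$-bounding.

\begin{definition}
Let $C,b\in\om^\om$. A forcing is \emph{$(C,b)$-covering} if for every sequence
of sets $Z_i$ with $|Z_i|\le C_i$ and every name $\dot z\in\prod_iZ_i$, densely
many conditions force $\dot z\in\prod_iZ_i'$ for some ground model sequence of
sets with $|Z'_i|\le b_i$.
\end{definition}

\begin{lemma}\label{l:covering}
If $\prod_{j<i}|A_j|\le b_i$ and the norm on $A_i$ is $(C_0\cdots C_i)$-big for
every $i$, then the forcings of both types are $(C,b)$-covering.
\end{lemma}

\begin{proof}
Let $p$ read $\dot z$, and fix $n$. Start from a level at which
$\dot z(0),\dots,\dot z(n)$ are decided and work down to the root. At a node of
length $j$ use bigness to keep only successors that agree about $\dot z(i)$ for
$i\le\min\{j,n\}$. We get a subtree $p^n$, with norms smaller by at most $1$, in
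which $\dot z(i)$ is decided at level $i$ for every $i\le n$. A subsequence of
$(p^n)$ converges level by level to a tree $q$, and the norms in $q$ have also
dropped by at most $1$. Since $p$ reads $\dot z$, in $q$ each $\dot z(i)$ is
decided at level $i$, and this level has at most $b_i$ nodes.
\end{proof}

Next we describe the norms used in the lower type.

\begin{definition}
Let $I_0,I_1,\dots$ be a partition of $\om$ into consecutive non-empty finite
intervals, and let $\beta_i\ge2^{i+1}$. Put $A_i=\{0,1\}^{I_i}$, so that
branches are points of $2^\om$. For $E\su A_i$ let $\|E\|$ be the largest
$m\le i$ with $|E|\ge\beta_i^{m-i}|A_i|$, and $0$ if there is none. The
resulting forcing of lower type is called a \emph{density forcing}. For a
condition $p$, let $\mu_p$ be the probability measure on $[p]$ that divides the
mass of each node equally among its successors.
\end{definition}

Keeping a $1/\beta_i$ proportion of $E\su A_i$ decreases the norm by at most
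$1$. In particular, this norm is $\beta_i$-big.

\begin{lemma}\label{l:closed}
Let $p$ be a condition in a density forcing, let $Z\su[p]$ be closed, and let
$t\in p$ satisfy $\mu_{p_{[t]}}(Z)\ge2^{-|t|}$. Then there is $q\le p_{[t]}$
with $[q]\su Z$ and $\|s\|_q\ge\|s\|_p-1$ whenever $t\subseteq s\in q$. In
particular, every closed set of positive $\mu_p$-measure contains $[q]$ for some
$q\le p$.
\end{lemma}

\begin{proof}
Call $s$ \emph{heavy} if $\mu_{p_{[s]}}(Z)\ge2^{-|s|}$. At least a $2^{-|s|-1}$
proportion of the successors of a heavy node $s$ are heavy. Starting from $t$,
keep the heavy successors only. As $Z$ is closed, it contains every branch of
the resulting tree.
\end{proof}

\begin{definition}
Let $\HH$ be the density forcing with $\beta_i=2^{i+1}$ and with intervals so
long that $|I_0|+\dots+|I_{\ell-1}|\ge K_k$ whenever $\ell\ge1$ and
$k\le\ell^3$. Let $\pi(\ell)$ be the number of nodes of length $\ell$ in the
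largest condition of $\HH$.
\end{definition}

Now we turn to the norm behind $\QQ$. Fix $L$ and $i$. Let $R$ be the random
subset of $\{0,1\}^L$ that contains each point independently with probability
$2^{-i-2}$, and let $\Pr=\Pr_{L,i}$ be its distribution. An \emph{up-set} is a
family of subsets of $\{0,1\}^L$ closed under supersets. The inequality of
Harris \cite{Ha} states that
\begin{equation}\label{e:harris}
\Pr(\iU\cap\iU')\ge\Pr(\iU)\Pr(\iU')\quad\text{for all up-sets }\iU,\iU'.
\end{equation}
We will also use the obvious fact that if $0\le f\le1$ and the mean of $f$ is at
least $\varepsilon$, then
\begin{equation}\label{e:mean}
\Pr(f\ge\varepsilon/2)\ge\varepsilon/2.
\end{equation}

\begin{definition}
Let $\iS(L,i)=\{S\su\{0,1\}^L:\la([S])\le2^{-i-1}\}$. For $E\su\iS(L,i)$ let
$\iU_E$ be the up-set consisting of the sets contained in no member of $E$, and
put
\[
\rho(E)=-\log_2\Pr(\iU_E).
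\]
\end{definition}

The function $\rho$ is finite and monotone, and $\rho(\emptyset)=0$. By the Law
of Large Numbers, $\rho(\iS(L,i))\to\infty$ as $L\to\infty$ with $i$ fixed.

\begin{lemma}\label{l:rho}
Let $E,E'\su\iS(L,i)$.
\begin{enumerate}[(1)]
\item $\rho(E\cup E')\le\rho(E)+\rho(E')$.
\item $\rho(\{S\in E:z\in S\})\ge\rho(E)-i-2$ for every $z\in\{0,1\}^L$.
\item If $\nu\in\om$ and $\rho(E)\ge\nu+2$, then there is a probability measure
$\theta$ on $E$ such that every $F\su E$ with $\theta(E\setminus F)<2^{-\nu-1}$
satisfies $\rho(F)>\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply \eqref{e:harris} to $\iU_{E\cup E'}=\iU_E\cap\iU_{E'}$.

(2) If $F=\{S\in E:z\in S\}$, then $\iU_F\cap\{S:z\in S\}\su\iU_E$, and
\eqref{e:harris} applies again.

(3) Call an up-set \emph{large} if its probability is at least $2^{-\nu}$. Let
$f$ be a convex combination of the indicator functions of large up-sets. By
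\eqref{e:mean},
\[
\Pr(f\ge2^{-\nu-1})\ge2^{-\nu-1}>\Pr(\iU_E).
\]
So $f\ge2^{-\nu-1}$ at some subset of a member of $E$. As $f$ is increasing, the
same holds at that member of $E$. By the Minimax Theorem there is a probability
measure $\theta$ on $E$ with $\theta(\iU\cap E)\ge2^{-\nu-1}$ for all large
$\iU$. If $F$ is as in the statement, then $\iU_F\cap E\su E\setminus F$, so
$\iU_F$ is not large.
\end{proof}

We now define $\TT$, $\PP$, $\QQ$ and some auxiliary sequences by a simultaneous
recursion. The forcing $\TT$ is a density forcing, while $\PP$ and $\QQ$ are of
upper type. Step $i$ is as follows.

\begin{enumerate}[(i)]
\item Choose $b_i\ge2^i$ that is at least $\prod_{j<i}|A_j|$ for each of the
three forcings.
\item Let $e(i,0)=i+2$ and
\[
e(i,c+1)=b_i\cdot(e(i,c)+1)\cdot\pi(e(i,c)+i+1).
\]
\item Choose $L_i\ge g(b_i^i)$ so large that $2^{L_i}>b_i^i$ and
$\rho(\iS(L_i,i))>e(i,i)$. Let $C_i$ be the number of families of subsets of
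$\{0,1\}^{L_i}$, and let $\Gamma_i=2^{i+1}C_0\cdots C_i$.
\item For $\TT$, let $\beta_i=\Gamma_i$, and take the $i$th interval so long
that $|A_i|\ge2^i\Gamma_i^i$.
\item For $\PP$, choose $L'_i\ge g(\Gamma_i^i)$ with $2^{L'_i}>\Gamma_i^i$, and
let $A_i$ consist of the subsets of $\{0,1\}^{L'_i}$ of size at most
$\Gamma_i^i$. Let $\tau(E)$ be the least size of a subset of $\{0,1\}^{L'_i}$
contained in no member of $E$, and $\|E\|=\max\{m:\tau(E)\ge\Gamma_i^m\}$.
\item For $\QQ$, let $\nu_0=0$ and
\[
\nu_{m+1}=\Gamma_i\cdot(\nu_m+i+2)\cdot\prod_{k\le\nu_m+2}|\Clop(K_k)|.
\]
(These numbers depend on $i$.) Choose $L''_i$ with
$\rho(\iS(L''_i,i))\ge\nu_i$, let $A_i=\iS(L''_i,i)$, and
$\|E\|=\max\{m:\rho(E)\ge\nu_m\}$.
\end{enumerate}

The function $\tau$ is subadditive, and it drops by at most $1$ if we keep only
the sets containing a given point. Together with Lemma \ref{l:rho} this shows
that all three norms are $\Gamma_i$-big, and that for $\PP$ and $\QQ$
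\begin{equation}\label{e:point}
\|E\|\ge1\implies\|\{S\in E:z\in S\}\|\ge\|E\|-1
\end{equation}
for every string $z$ of the appropriate length. By Lemma \ref{l:covering}, the
forcings $\TT$, $\PP$ and $\QQ$ are $(C,b)$-covering.

\begin{lemma}\label{l:adds}
Let $V$ be the ground model and $x$ the generic branch.
\begin{enumerate}[(1)]
\item $\HH$ forces that $x\notin\limsup_kU_k$ for every $K$-small $(U_k)\in V$.
\item $\TT$ forces that $V\cap2^\om$ is meagre.
\item $\PP$ forces that $x$ is $g$-thin and $V\cap2^\om\su\limsup_i[x(i)]$.
\item $\QQ$ forces that $\la(V\cap2^\om)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p\in\HH$. All long enough nodes have positive norm, and
$\prod_{i<\ell}\beta_i^i\le2^{\ell^3}$. So there is a constant $c_p$ such that
$\mu_p\le c_p2^{\ell^3}\la$ on the sets determined by the nodes of length
$\ell$. Taking $\ell=\lceil k^{1/3}\rceil$ we get $\mu_p(U_k)\le c_p2^{8k-k^2}$
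for $k\ge1$. Hence $[p]\setminus\bigcup_{k\ge n}U_k$ has positive measure for
some $n$, and Lemma \ref{l:closed} applies.

(2) Let $p\in\TT$ and $y\in V\cap\prod_iA_i$. For large $i$ every node of length
$i$ has at least $2^i$ successors. So for some $n$ the set of branches that
differ from $y$ at every $i\ge n$ has positive measure. By Lemma \ref{l:closed},
$x$ is eventually different from every such $y$, and the points of $\prod_iA_i$
eventually different from $x$ form a meagre set.

(3), (4) Let $y\in V\cap2^\om$ and let $p$ be a condition. At each node of
positive norm keep only the successors $S$ with $y\in[S]$. By \eqref{e:point} we
obtain a condition, and it forces $y\in\limsup_i[x(i)]$. For $\PP$ the sequence
$x$ is $g$-thin by (v), and for $\QQ$ we have $\sum_i\la([x(i)])<\infty$.
\end{proof}

\section{Preservation}

We first recall the iteration theorem we need. Let $\rel$ be the union of an
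increasing sequence of relations $\rel_n$ on $\om^\om$ that are arithmetical in
a ground model real. Assume that the domain of $\rel$, whose members we call
\emph{objects}, is closed, and that every set $\{f:f\rel_n\eta\}$ is closed. We
say that $\eta$ \emph{covers} a set if $f\rel\eta$ for all objects $f$ in this
set, and we assume that every countable set is covered by some $\eta$. Sequences
from other countable sets are identified with elements of $\om^\om$.

An object $f^*$ \emph{interprets} a name $\dot f$ for an object along a
decreasing sequence $(p^r)$ of conditions if $p^r$ forces $\dot f|r=f^*|r$ for
every $r$.

\begin{definition}\label{d:pres}
A forcing \emph{preserves} $\rel$ if the following holds. Let $\fM$ be a
countable elementary submodel of a large $H(\chi)$ containing the forcing and
the parameters of $\rel$, and let $\eta$ cover $\fM$. Let $p\in\fM$ be a
condition, and let $f^*_a\in\fM$ interpret $\dot f_a\in\fM$, for $a<a_0<\om$,
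along a common sequence $(p^r)$ below $p$. Let $n_a$ be least with
$f_a^*\rel_{n_a}\eta$. Then there is an $\fM$-generic $q\le p$ forcing that
$\eta$ covers $\fM[\dot G]$ and that $\dot f_a\rel_{n_a}\eta$ for all $a<a_0$.
\end{definition}

By elementarity we may take $(p^r)$ in $\fM$. The notation of this definition
will be used in all the proofs of this section. In addition, $(D_j)$ enumerates
the dense open sets in $\fM$, and the given finite list of names is extended to
an enumeration $(\dot f_a)_{a\in\om}$ of all names for objects in $\fM$.

\begin{fact}[{Shelah \cite[XVIII.3]{Sh}; see \cite[Section 5]{Go} and \cite[Section 2]{GK}}]\label{f:iter}
A countable support iteration of proper forcings preserving $\rel$ has a dense
subforcing that preserves $\rel$. Consequently, every countable set of objects
in the extension is covered by some $\eta$ from the ground model.
\end{fact}

We use two groups of relations. In the first group, $\eta\in2^\om$ has to avoid
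a sequence $(U_k)$ of clopen sets:
\[
(U_k)\rel_n\eta\iff\eta\notin\bigcup_{k\ge n}U_k.
\]
If the objects are all sequences with $\la(U_k)\le2^{-k}$, this is the usual
relation $\rel^{\mathrm{random}}$, and $\eta$ covers $\fM$ iff it is random over
$\fM$.

\begin{definition}
A \emph{scale} is a pair $(J,w)$ of elements of $\om^\om$ with $w_k\ge2^k$. Its
objects are the sequences $(c,U_0,U_1,\dots)$ with $c\in\om$,
$U_k\in\Clop(J_k)$ and $\la(U_k)\le w_k^{c-k}$. We call $c$ the \emph{class} of
the object. Let $\rel^K$ be the relation given by the scale $(K,(2^k)_k)$, and
$\rel^L$ the one given by $(L,b)$.
\end{definition}

Taking, for each $k$, the union of at most $w_k$ sets allowed in class $c$ gives
an object of class $c+1$. Note also that $k+1\le w_k$. Every countable set of
objects is covered by almost every $\eta$.

\begin{fact}[{\cite{JS}, \cite[Section 7.3]{BJ}}]\label{f:LM}
The forcings $\LL$ and $\MM$ are proper and preserve $\rel^{\mathrm{random}}$.
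They have the Laver property, that is, they are $(C',(2^k)_k)$-covering for
every $C'\in\om^\om$.
\end{fact}

In the next three proofs we write $\dot U^a_k$ for the $k$th clopen set of
$\dot f_a$. After shifting the indices we may assume that every $p^r$ decides
the classes of the first $a_0$ names, and that
\begin{equation}\label{e:start}
p^r\Vdash\eta\notin\dot U^a_k\quad\text{for }a<a_0\text{ and }n_a\le k<r.
\end{equation}

\begin{lemma}\label{l:covpres}
The forcings $\LL$ and $\MM$ preserve $\rel^K$. The forcings $\LL$, $\MM$, $\PP$
and $\QQ$ preserve $\rel^L$.
\end{lemma}

\begin{proof}
In each case the covering property shows that, below a condition forcing the
class of a name to be $c$, densely many conditions force its clopen sets to be
contained termwise in those of a ground model object of class $c+1$. Therefore
every $\fM$-generic condition forces that $\eta$ covers $\fM[\dot G]$.

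In $\fM$ choose $q^r\le p^r$ and such objects $(U^{a,r}_k)_k$ for $a<a_0$. The
sets $\bigcup_{r\le k}U^{a,r}_k$ form an object in $\fM$ for each $a<a_0$. So
for large $r$ we have $\eta\notin U_k^{a,r}$ whenever $a<a_0$ and $k\ge r$. By
\eqref{e:start}, any $\fM$-generic extension of such a $q^r$ is as required.
\end{proof}

\begin{lemma}\label{l:average}
The forcings $\BB$, $\HH$ and $\TT$ preserve $\rel^{\mathrm{random}}$, $\rel^K$
and $\rel^L$.
\end{lemma}

\begin{proof}
For $q\in\BB$ let $\mu_q$ be the normalised measure below $q$, and let us say
that $q$ reads a name if it forces a bound on its class. For
$\rel^{\mathrm{random}}$ all references to classes are to be ignored. If $q$
reads $\dot f_a$ and $y\in2^\om$, let $u^a_k(q,y)$ be the $\mu_q$-probability
that $y\in\dot U^a_k$.

We claim that if $(q^r)\in\fM$ is a sequence of conditions that read $\dot f_a$
and force a common bound $c$ on its class, then
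\begin{equation}\label{e:tail}
\lim_{r\to\infty}\sum_{k\ge r}u^a_k(q^r,\eta)=0.
\end{equation}
Let $v_k(y)=\sum_{r\le k}u^a_k(q^r,y)$. It suffices to show that
$\sum_kv_k(\eta)<\infty$. For $\rel^{\mathrm{random}}$ this follows from
$\int v_k\,d\la\le(k+1)2^{-k}$, since $\eta$ is random over $\fM$. For a scale
$(J,w)$, the set $\{v_k\ge2^{-k}\}$ is in $\Clop(J_k)$ and has measure at most
$2^k(k+1)w_k^{c-k}\le w_k^{c+2-k}$. These sets form an object in $\fM$, so
$v_k(\eta)<2^{-k}$ for all large $k$. This proves the claim. Applying it to a
constant sequence we see that $\sum_ku^a_k(q,\eta)<\infty$ whenever $q\in\fM$
reads $\dot f_a$.

In $\fM$ extend each $p^r$ to a condition reading the first $a_0$ names. By
\eqref{e:start} and \eqref{e:tail}, one of these extensions, say $q_0$,
satisfies the case $j=0$ of
\begin{equation}\label{e:budget}
\sum_{a<a_0+j}\ \sum_{k\ge n_a}u^a_k(q_j,\eta)<\frac12.
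\end{equation}
For $\BB$, remove from $q_0$ the events $\eta\in\dot U^a_k$ with $a<a_0$ and
$k\ge n_a$. What remains is a condition, and it is $\fM$-generic as $\BB$ is
ccc. It forces that $\eta$ covers $\fM[\dot G]$ by the Borel--Cantelli Lemma.

For a density forcing we construct a fusion of conditions $q_j\in\fM$ and
numbers $n_a$ such that $q_j$ reads the first $a_0+j$ names and \eqref{e:budget}
holds. Suppose that $q_j$ is given. Working in $\fM$, choose for every $r$ a
large level $\ell(r)$ at which $q_j$ decides $\dot U^a_k$ for $a<a_0+j$ and
$k<r$. By Lemma \ref{l:dense} choose $q^r\le_{\ell(r),j}q_j$ in $D_j^*$ that
reads the next name. The terms of \eqref{e:budget} with $k<r$ are the same for
$q^r$ and $q_j$. So by \eqref{e:tail} the inequality remains true for $q^r$ if
$r$ is large. Let $q_{j+1}$ be such a $q^r$, and take $n_{a_0+j}$ so large that
\eqref{e:budget} holds for $j+1$.

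The intersection $q$ of the fusion is $\fM$-generic. For fixed $a$ and $k$ we
have $u^a_k(q,\eta)=u^a_k(q_j,\eta)$ for all large $j$. Hence
$\sum_a\sum_{k\ge n_a}u^a_k(q,\eta)\le1/2$. Thus the branches of $q$ along which
$\eta\notin\dot U^a_k$ for all $a$ and all $k\ge n_a$ form a closed set of
positive measure, and Lemma \ref{l:closed} finishes the proof.
\end{proof}

\begin{lemma}\label{l:Qpres}
The forcing $\QQ$ preserves $\rel^K$.
\end{lemma}

\begin{proof}
We start with a statement about a single node.

\smallskip
\noindent\emph{Claim. Let $E\su A_i$ with $\|E\|\ge m+1$, and let $(U^S_k)_k$ be
an object of class $c$ for every $S\in E$. Then there is an object $(U_k)_k$ of
class $c+1$ such that for all $y\in2^\om$ and $r\in\om$}
\[
y\notin\bigcup_{k\ge r}U_k\implies
\Big\|\Big\{S\in E:y\notin\bigcup_{k\ge r}U^S_k\Big\}\Big\|\ge m.
\]

Let $\nu=\nu_m$. By (vi) and the subadditivity of $\rho$ there is $E'\su E$ with
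$\rho(E')\ge\nu+2$ on which $U^S_k$ does not depend on $S$ for $k\le\nu+2$. Let
$\theta$ be the measure on $E'$ given by Lemma \ref{l:rho}(3), and put
\[
U_k=\{y:\theta(\{S\in E':y\in U^S_k\})\ge2^{-k}\}.
\]
By Markov's inequality these sets form an object of class $c+1$. Suppose that
$y\notin U_k$ for all $k\ge r$. For these $k$ the measure
$\theta(\{S:y\in U^S_k\})$ is less than $2^{-k}$, and it is $0$ if $k\le\nu+2$.
So the sets $S$ with $y\in\bigcup_{k\ge r}U^S_k$ have total measure at most
$2^{-\nu-2}$. The claim follows from the choice of $\theta$.

\smallskip
Suppose that finitely many names $\dot f_a$ and numbers $n_a$ are under
consideration. A sequence $(q^r)\in\fM$ of conditions is \emph{good} if its
members read these names and force a common bound on their classes, and $q^r$
forces $\eta\notin\dot U^a_k$ for $n_a\le k<r$. A pair $(p',x)\in\fM$ is
\emph{good} if $p'$ reads the names, $x\in[p']$, and along $x$ we have
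$\eta\notin\dot U^a_k$ for all $k\ge n_a$. A good pair yields a good sequence of
the form $q^r=p'_{[x|\ell(r)]}$. By \eqref{e:start} there is a good sequence
below $p$ for the first $a_0$ names.

At the beginning of step $j$ we have finitely many pairwise incomparable nodes
$t$. Each comes with a sequence $(q^r)$ that is good for the first $a_0+j$ names
and consists of trees all of whose nodes are comparable with $t$. For $j=0$ we
only have the empty node. We treat each $t$ as follows.

Working in $\fM$, choose for every $r$ a node $s_r\in q^r$ extending $t$ whose
successor set $E_r$ has norm at least $j+1$. For each $S\in E_r$ choose a
condition $q^{r,S}\le q^r_{[s_r{}^\frown S]}$ in $D_j$ that reads the next name,
and a branch $x^{r,S}$ of it. Let $U^{r,S}_k$ be the union over $a<a_0+j$ of the
values of $\dot U^a_k$ along $x^{r,S}$. These are objects of a class independent
of $r$ and $S$. Apply the Claim to $E_r$ with $m=j$ to get $(U^r_k)_k$.

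The sets $\bigcup_{r\le k}U^r_k$ form an object in $\fM$. Hence we can fix an
$r$ such that $\eta\notin U^r_k$ for all $k\ge r$. Then
\[
E=\Big\{S\in E_r:\eta\notin\bigcup_{k\ge r}U^{r,S}_k\Big\}
\]
has norm at least $j$. For $S\in E$ the pair $(q^{r,S},x^{r,S})$ is good for the
first $a_0+j$ names: the indices $k<r$ are handled by $q^r$, and the others by
the definition of $E$. We replace $t$ by the nodes $s_r{}^\frown S$ with
$S\in E$. When this has been done for all $t$, we choose $n_{a_0+j}$ so large
that the finitely many resulting pairs are good for the next name too. This is
possible since the values of that name along their branches are objects in
$\fM$. This completes step $j$.

Let $q$ be the tree generated by all the nodes chosen. For every $j$, each
branch of $q$ passes through a node of norm at least $j$, so $q\in\QQ$, and
$q\le p$. The finitely many conditions $q^{r,S}\in D_j\cap\fM$ retained at step
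$j$ are predense below $q$, so $q$ is $\fM$-generic and reads all the names.
Every branch of $q$ is the limit of the branches $x^{r,S}$ attached to the nodes
through which it passes. By continuity, $q$ forces $\eta\notin\dot U^a_k$ for
all $a$ and all $k\ge n_a$.
\end{proof}

The relations of the second group are \emph{clopen}, meaning that each set
$\{f:f\rel_n\eta\}$ is relatively clopen in the set of objects. We need four of
them. The first two are standard.

\begin{itemize}
\item The objects of $\rel^{\mathrm{Cohen}}$ are the maps
$f\colon2^{<\om}\to2^{<\om}$. For $\eta\in2^\om$, let $f\rel_n\eta$ iff
$(\eta|k)^\frown f(\eta|k)\su\eta$ for some $k\le n$.
\item The objects of $\rel^{\mathrm{unb}}$ are all $f\in\om^\om$. For
$\eta\in\om^\om$, let $f\rel_n\eta$ iff $\eta(i)>f(i)$ for some $i$ with
$f(0)\le i\le n$.
\end{itemize}

\begin{definition}
An object of \emph{class} $c$ for $\rel^{\mathrm{thin}}$ or
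$\rel^{\mathrm{null}}$ is a sequence $(c,\iU_c,\iU_{c+1},\dots)$, where $\iU_i$
is an up-set of subsets of $\{0,1\}^{L_i}$. It is $\rel_n$-related to $\eta$ iff
$\eta(i)\in\iU_i$ for some $i$ with $c\le i\le n$. The two relations differ in
the following requirements.
\begin{itemize}
\item For $\rel^{\mathrm{thin}}$, each $\iU_i$ has the form $\{S:Z\su S\}$ with
$|Z|\le b_i^c$, and $\eta(i)$ is a subset of $\{0,1\}^{L_i}$ of size at most
$b_i^i$.
\item For $\rel^{\mathrm{null}}$, we have $\Pr_{L_i,i}(\iU_i)\ge2^{-e(i,c)}$ and
$\eta(i)\in\iS(L_i,i)$.
\end{itemize}
\end{definition}

In both cases every $\iU_i$ contains an allowed value of $\eta(i)$; for
$\rel^{\mathrm{null}}$ this follows from (iii). So every countable set of
objects can be covered. Each tail of an object is an object of a higher class.
Hence if $\eta$ covers $\fM$, then $\eta(i)\in\iU_i$ infinitely often for every
object in $\fM$. Finally, for $i>c$ the intersection of at most $b_i$ up-sets
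allowed in class $c$ is allowed in class $c+1$. For $\rel^{\mathrm{null}}$ this
is a consequence of \eqref{e:harris} and (ii).

\begin{remark}\label{r:clopen}
Let $\rel$ be clopen. Then some $p^r$ already forces $\dot f_a\rel_{n_a}\eta$
for all $a<a_0$, so it is enough to check Definition \ref{d:pres} with $a_0=0$.
For the same reason, given a name $\dot f\in\fM$, every condition in $\fM$ has
an extension in $\fM$ forcing $\dot f\rel\eta$: just take an interpretation of
$\dot f$ below it in $\fM$.
\end{remark}

\begin{lemma}\label{l:clopen}
\begin{enumerate}[(1)]
\item The forcings $\CC$, $\MM$, $\PP$ and $\QQ$ preserve every clopen relation.
\item The forcings $\BB$, $\HH$ and $\TT$ preserve $\rel^{\mathrm{unb}}$.
\item The forcings $\LL$ and $\TT$ preserve $\rel^{\mathrm{thin}}$ and
$\rel^{\mathrm{null}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Remark \ref{r:clopen}, every condition in $\fM$ has an extension in
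$\fM\cap D_j$ forcing $\dot f_j\rel\eta$. This settles the case of $\CC$, since
$\CC\su\fM$. For $\PP$ and $\QQ$ we build a fusion, at step $j$ replacing the
tree above each node of length $\ell_j$ by such an extension. For $\MM$, start
with $p$. At step $j$, for every condition $p'$ obtained at the previous step
and every successor $s$ of its first infinitely branching node, choose such an
extension of $p'_{[s]}$. The nodes $s$ used in the construction generate a
Miller tree below which the conditions chosen at any given step are predense.

(2) These forcings are $\om^\om$-bounding. So an $\fM$-generic condition forces
that every $f\in\om^\om\cap\fM[\dot G]$ is pointwise below some $f'\in\fM$, and
then $f'\rel^{\mathrm{unb}}\eta$ implies $f\rel^{\mathrm{unb}}\eta$.

(3) These forcings are $(C,b)$-covering. Given a name for an object, densely
many conditions decide its class $c$ and leave at most $b_i$ possible values for
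each $\dot\iU_i$. Intersecting the possible values for $i>c$ gives a ground
model object of class $c+1$. Therefore every $\fM$-generic condition forces that
$\eta$ covers $\fM[\dot G]$.
\end{proof}

\begin{lemma}\label{l:Hpres}
The forcing $\HH$ preserves $\rel^{\mathrm{null}}$.
\end{lemma}

\begin{proof}
Let $q\in\fM$ read a name $\dot f\in\fM$, and let $m\in\om$. We show that for
arbitrarily large $\ell$ there is $q'\le_{\ell,m}q$ in $\fM$ forcing
$\dot f\rel^{\mathrm{null}}\eta$. The lemma then follows by a fusion in which
this step alternates with Lemma \ref{l:dense}.

Let $c$ bound the class of $\dot f$ along the branches of $q$. Fix $i>c$, and
put $e=e(i,c)$ and $\ell=e+i+1$. For $t\in q$ of length $\ell$ and
$S\su\{0,1\}^{L_i}$, let $F_t(S)$ be the $\mu_{q_{[t]}}$-probability that
$S\in\dot\iU_i$. The function $F_t$ is increasing, and by Fubini's Theorem its
mean is at least $2^{-e}$. By \eqref{e:mean}, \eqref{e:harris} and (ii), the
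up-set
\[
\iU_i=\bigcap_{t\in q,\ |t|=\ell}\{S:F_t(S)\ge2^{-e-1}\}
\]
has probability at least $2^{-(e+1)\pi(\ell)}\ge2^{-e(i,c+1)}$. Thus these
up-sets form an object of class $c+1$ in $\fM$, and $\eta(i)\in\iU_i$ for
infinitely many $i$.

Take such an $i$ so large that all nodes of $q$ of length at least $\ell$ have
norm at least $m+1$. Let $Z$ be the clopen set of branches along which
$\eta(i)\in\dot\iU_i$. As $\eta(i)$ is a finite set of strings, $Z\in\fM$. For
every $t\in q$ of length $\ell$ we have
$\mu_{q_{[t]}}(Z)\ge2^{-e-1}\ge2^{-\ell}$. Apply Lemma \ref{l:closed} in $\fM$
above each such $t$, and let $q'$ be the union of the resulting trees.
\end{proof}

\section{The models answering Question \ref{q:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
To eight of the twelve cardinals we attach a forcing and a preservation
property. The last column of the table lists forcings that have this property,
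by Fact \ref{f:LM}, the lemmas of the previous section, and the fact that $\BB$
and the four tree forcings are $\om^\om$-bounding.

\[
\begin{array}{l|c|l|l}
\text{cardinal}&\text{forcing}&\text{property}&\text{forcings having the property}\\
\hline
\cov(\iN)&\BB&\text{preserves }\rel^{\mathrm{null}}&\HH,\TT,\LL,\MM,\CC,\PP,\QQ\\
\cov(\Nh)&\HH&\text{preserves }\rel^{\mathrm{thin}}&\TT,\LL,\MM,\CC,\PP,\QQ\\
\non(\iM)&\TT&\text{preserves }\rel^{\mathrm{Cohen}}&\MM,\CC,\PP,\QQ\\
\fb&\LL&\text{preserves }\rel^{\mathrm{unb}}&\BB,\HH,\TT,\MM,\CC,\PP,\QQ\\
\fd&\MM&\om^\om\text{-bounding}&\BB,\HH,\TT,\PP,\QQ\\
\cov(\iM)&\CC&\text{preserves }\rel^L&\BB,\HH,\TT,\LL,\MM,\PP,\QQ\\
\non(\Nh)&\PP&\text{preserves }\rel^K&\BB,\HH,\TT,\LL,\MM,\QQ\\
\non(\iN)&\QQ&\text{preserves }\rel^{\mathrm{random}}&\BB,\HH,\TT,\LL,\MM
\end{array}
\]

Comparing the table with the diagram we see the following.
\begin{itemize}
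\item[$(\dagger)$] Let $\mathfrak x$ and $\mathfrak y$ be two different entries
of the first column. If no path of arrows leads from $\mathfrak y$ to
$\mathfrak x$, then the forcing of $\mathfrak y$ has the property of
$\mathfrak x$.
\end{itemize}

There are four admissible assignments in which these eight cardinals are equal.
By Corollary \ref{c:arrows} they are realised by the classical models for the
Cicho\'n Diagram \cite[Sections 7.5 and 7.6]{BJ}, with the Sacks model used when
all values are $\om_1$. In every other assignment $\add(\iN)=\om_1$ and
$\cof(\iN)=\om_2$ follow from the arrows, and $\add(\iM)$ and $\cof(\iM)$ are
given by \eqref{e:minmax}. So it is enough to obtain the eight values.

Let $V$ be the ground model. Let $W$ be obtained by a countable support
iteration of length $\om_2$ whose iterands are the forcings of the cardinals
that are assigned $\om_2$, each occurring cofinally often. The parameters of the
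forcings are those fixed in $V$. The iterands are proper and have size
continuum. Thus cardinals are preserved, $\fc=\om_2$ in $W$, and every set of
$\om_1$ reals of $W$ is contained in an intermediate model.

First we check that the cardinals assigned $\om_2$ have this value. For $\BB$,
$\LL$, $\MM$ and $\CC$ this is standard, and for $\TT$ and $\QQ$ it is immediate
from Lemma \ref{l:adds}. Suppose that $\HH$ is used, and let $\om_1$ members of
$\Nh$ be given in $W$. The $K$-small sequences provided by Lemma
\ref{l:transfer} and Remark \ref{r:abs} lie in an intermediate model. If $x$ is
a later $\HH$-generic point, then $\varphi(x)$ avoids all the given sets. Hence
$\cov(\Nh)=\om_2$. Suppose that $\PP$ is used, and let $A\su X$ have size
$\om_1$. Choose $Y\su2^\om$ of size $\om_1$ with $A\su\bigcup_m\psi_m(Y)$. A
later $\PP$-generic $x$ is $g$-thin and satisfies $Y\su\limsup_i[x(i)]$, so
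$A\in\Nh$. Hence $\non(\Nh)=\om_2$.

Now let $\mathfrak x$ be assigned $\om_1$. Since the assignment is admissible,
$(\dagger)$ shows that all iterands have the property of $\mathfrak x$. If
$\mathfrak x=\fd$, then the iteration is $\om^\om$-bounding
\cite[Section 6.3]{BJ}, and we are done. Otherwise we apply Fact \ref{f:iter},
recalling that $V$ has $\om_1$ reals.

\begin{itemize}
\item Let $\mathfrak x$ be $\cov(\iN)$ or $\cov(\Nh)$, and let
$y\in2^\om\cap W$. The up-sets $\{S:y|L_i\in S\}$ form an object of class $0$.
Covering all its tails we find $\eta\in V$ with $y\in\limsup_i[\eta(i)]$. In the
first case this set is $\la$-null, so $\cov(\iN)=\om_1$. In the second case
$\eta$ is $g$-thin by (iii), so $\cov(\Nh)=\om_1$ by Lemma \ref{l:transfer}(2).
\item If $\mathfrak x$ is $\non(\iM)$, $\fb$ or $\non(\iN)$, then the reals of
$V$ are non-meagre, unbounded or non-null, respectively.
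\item Let $\mathfrak x=\cov(\iM)$. For every $z\in\prod_i\{0,1\}^{L_i}$ in $W$
the sets $[\{z(i)\}]$ form an object of class $0$ for $\rel^L$, by (iii). So
this product is covered by the meagre sets
$\{z:z(i)\ne\eta|L_i\text{ for all large }i\}$ with $\eta\in V\cap2^\om$.
\item Let $\mathfrak x=\non(\Nh)$. A $K$-small sequence is an object of class
$0$ for $\rel^K$, so its upper limit does not contain $V\cap2^\om$. By Lemma
\ref{l:transfer}(1), $\varphi(V\cap2^\om)\notin\Nh$.
\end{itemize}

In each case $\mathfrak x=\om_1$ in $W$, and the proof is complete.
\end{proof}

\begin{remark}
To count the assignments, split them according to $(\fb,\cov(\iM))$. For the
values $(\om_2,\om_2)$, $(\om_1,\om_2)$, $(\om_2,\om_1)$ and $(\om_1,\om_1)$
there are $3$, $4$, $9$ and $24$ possibilities for the eight cardinals. Each of
the two constant ones extends to the whole diagram in two ways, which gives
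$42$.
\end{remark}

\section{Further results}

First we show that the diagram is complete for inequalities, whatever the size
of the continuum.

\begin{corollary}\label{c:lattice}
Fix $n$ and a rational $0<r<n$. Let $s$ and $t$ be terms built by $\min$ and
$\max$ from the twelve cardinals of the diagram of $\iN^r_n$. If $ZFC$ is
consistent, then it proves $s\le t$ iff this inequality holds for every
valuation in a linear order that respects the arrows and \eqref{e:minmax}.
\end{corollary}

\begin{proof}
One direction is trivial. For the other, take a valuation with $s>t$. Replace
the values above that of $t$ by $\om_2$ and the rest by $\om_1$. This monotone
map commutes with $\min$ and $\max$. So we get an admissible assignment with
$s>t$, and Theorem \ref{t:main} applies.
\end{proof}

For instance, none of the inequalities
\begin{gather*}
\min\{\fb,\cov(\iN^r_n)\}\le\max\{\cov(\iN),\non(\iN)\},\\
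\min\{\fb,\cov(\iN),\non(\iN)\}\le\non(\iN^r_n),\\
\min\{\cov(\iN),\non(\iN)\}\le\max\{\fd,\non(\iN^r_n)\}
\end{gather*}
is provable.

Next, for an ideal $\iI$ on $\RR$ let $(*)_\iI$ denote the statement that $\RR$
has a linear ordering whose proper initial segments belong to $\iI$. It implies
$\cov(\iI)\le\non(\iI)$, see \cite{ES}. Humke and Laczkovich asked whether
$(*)_\iN$ can hold while $(*)_{\iN^{1/2}_1}$ fails. In the model of \cite{ES}
that answers this, $(*)_\iN$ holds because $\cov(\iN)=\om_1$. The same
separation is possible at the opposite end of the diagram.

\begin{corollary}
It is consistent that $\cov(\iN)=\non(\iN)=\fb=\fc=\om_2$ and every $\RR^n$ has
a subset of cardinality $\om_1$ and Hausdorff dimension $n$. In this model
$(*)_\iN$ holds, but $(*)_{\iN^r_1}$ fails for every $0<r<1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main} to the pairs $(\RR^n,t^r)$ with $0<r<n$ rational.
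Assign $\om_1$ to $\non(\iN^r_n)$ and the cardinals below it, and $\om_2$ to the
others. A countable union of witnesses for the uniformities has dimension $n$.
A well-ordering of type $\fc$ shows $(*)_\iN$, while
$\non(\iN^r_1)<\cov(\iN^r_1)$.
\end{proof}

Finally, the countable family in Theorem \ref{t:main} cannot be replaced by the
family of all ample pairs of the extension. The argument is the familiar one
behind Bartoszy\'nski's results on $\cov(\iN)$ and $\fb$, see
\cite[Chapter 2]{BJ}.

\begin{proposition}\label{p:all}
If $\cov(\iN)<\fb$, then $\cov(\iN^h_\RR)=\cov(\iN)$ for some gauge $h$ such
that $(\RR,h)$ is ample.
\end{proposition}

\begin{proof}
Let $\{A_\alpha:\alpha<\cov(\iN)\}$ be a cover of $\RR$ by nullsets. Cover every
point of $A_\alpha$ infinitely often by a sequence of intervals whose lengths
$d_{\alpha,m}$ have a finite sum. Choose positive integers $f_\alpha(j)$ with
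$\sum_m\min\{d_{\alpha,m},1/f_\alpha(j)\}\le2^{-j}$, and let $f$ eventually
dominate every $f_\alpha$, with $f(j)\ge2^j$. Then
$h(t)=\sum_j\min\{t,1/f(j)\}$ is a gauge with $h(t)/t\to\infty$. For every
$\alpha$ we have $\sum_mh(d_{\alpha,m})<\infty$, so $A_\alpha\in\iN^h_\RR$.
\end{proof}

\section{Open problems}

Proposition \ref{p:all} leads to the following.

\begin{problem}
Which of the 42 admissible assignments can hold for all ample pairs $(X,h)$
simultaneously?
\end{problem}

Our methods rely on describing nullsets as upper limits, so they do not apply
directly to packing measures.

\begin{problem}
Extend the diagram further by the covering number and the uniformity of the
nullsets of the $r$-dimensional packing measure on $\RR^n$. Which assignments of
$\om_1$ and $\om_2$ are consistent?
\end{problem}

\end{document}
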